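\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Which Groups Can Cut a Cake Fairly in Finite Time?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Players can always be placed in groups of prescribed sizes, and a cake divided among the groups, so that nobody is envious.
Segal-Halevi and Suksompong determined when a finite protocol can find such an assignment for two groups and a single cut.
We characterize the group sizes that admit a finite protocol when there may be any number of groups and any number of cuts.
For three groups they are $(1,a,b)$ and $(2,a,a+1)$, so no finite protocol can divide a cake among three pairs.
We also show that some sizes, such as $(1,4,4)$, admit a finite protocol but no bounded one.
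Both results extend to chores.
For a mixed cake and two groups, we show that a finite protocol exists exactly when the sizes differ by at most two, and we find the optimal number of cuts.
\end{abstract}

\section{Introduction.}

An observatory has reserved a night at its telescope for six students, who will work in three pairs.
The director forms the pairs and draws up the schedule.
The students follow different stars and so disagree about which hours are best, and the director would like the outcome to be \emph{envy-free}: no student should wish for the hours of another pair.
She is prepared to chop the night into as many slots as needed, and to question the students for as long as it takes.
Can she be sure of ever finishing?

What she is looking for does exist.
Segal-Halevi and Suksompong~\cite{SS21} proved this for all group sizes, even with a single interval per group.
In a sequel~\cite{SS23}, they showed that for two groups, one interval each, and possibly non-monotone preferences, a finite protocol exists if and only if one group is a singleton.
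For three or more groups they pointed to the impossibility theorem of Stromquist~\cite{Stromquist08}, which concerns individuals who must receive one interval each.
For individuals, however, the obstacle vanishes once more cuts are allowed.
Brams and Taylor~\cite{BT95} found a finite protocol, Aziz and Mackenzie~\cite{AM16} found a bounded one, and after rapid progress this year~\cite{YB26,MS26}, Aziz~\cite{Aziz26} gave a deterministic protocol with polynomially many queries.
This raises three questions:
\begin{itemize}
\item For which group sizes is there a finite protocol, if neither the number of groups nor the number of cuts is restricted?
\item When there is a finite protocol, is there a bounded one, as there is for individuals?
\item What happens for chores, or for a mixture of goods and chores?
\end{itemize}
We answer the first question completely (Theorem~\ref{thm:main}).
The director is out of luck, although she would not be if a seventh student joined one of the pairs.
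Along the way, we extend the impossibility theorem of~\cite{SS23} to stronger queries and to all sizes with three or more groups (Theorem~\ref{thm:contiguous}).
The answer to the second question is no (Theorem~\ref{thm:bounded}).
Our answers to these two questions carry over to chores, and for a mixture we settle the case of two groups.

\section{Model.}

The cake is $[0,1]$, and a \emph{piece} is a finite union of intervals; single points are ignored.
Write $[n]=\{1,\dots,n\}$.
Each player $i\in[n]$ has a \emph{valuation} $v_i$, which is a finite nonatomic signed Borel measure on the cake.
She is \emph{hungry} if $v_i([0,1])>0$, and \emph{monotone} if in addition $v_i$ is nonnegative.
All players are hungry until Section~\ref{sec:chores}.

We are given $m\ge2$ positive integers $k_1,\dots,k_m$ with sum $n$.
An \emph{assignment} is a partition of the whole cake into pieces $X_1,\dots,X_m$, together with a partition of the players into groups, group $j$ having $k_j$ members.
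It is \emph{envy-free} if $v_i(X_j)\ge v_i(X_l)$ for every member $i$ of group $j$ and every $l$.
It is \emph{contiguous} if the pieces are intervals, with $X_j$ the $j$th from the left.\footnote{It matters that the protocol chooses the groups.
For groups fixed in advance, finite protocols fail already with two groups~\cite{SN19}.
In our setting, Igarashi and Meunier~\cite{IM21} compute approximately envy-free contiguous assignments for three groups of monotone players.}

A protocol learns about the valuations through the queries of Robertson and Webb~\cite{RW98}:
\begin{quote}
\begin{itemize}
\item \emph{Evaluate.} Given $i$ and $x\le y$, return $v_i([x,y])$.
\item \emph{Cut.} Given $i$, $x$, and a number $\alpha$, return the smallest $y\ge x$ with $v_i([x,y])=\alpha$, or report that there is none.
\end{itemize}
\end{quote}
Protocols are deterministic.
They may perform arbitrary computations with real numbers, and may cut at points that appeared in no query.
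A protocol is \emph{finite} if it stops on every instance, and \emph{bounded} if its number of queries is bounded by a function of the group sizes.

\section{Protocols.}

Suppose that three of our students share one valuation and the other three share another.
Each trio must be spread over at least two pairs, so each trio must be exactly indifferent between two pieces, and some piece is involved in both ties.
A Cut query can produce an exact tie for one valuation, but it gives no control over the other.
The following definition describes when such interlocking ties can be avoided.

Line up the $n$ players in a row.
A \emph{blocking} divides the row into nonempty \emph{blocks} of consecutive players; think of the players in a block as identical.
A \emph{seating} divides the row into groups of consecutive players whose sizes are $k_1,\dots,k_m$ in some order.
A block is \emph{split} if it meets more than one group.
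A \emph{free run} is a nonempty set of consecutive groups whose union is a union of blocks, at most one of which is split.
We call the sizes \emph{admissible} if every blocking has a seating with a free run.

Note that if a free run is minimal under inclusion, then every boundary between two of its groups lies inside its one split block.
Indeed, if such a boundary were the end of a block, the groups of the run on one side of it would form a smaller free run.

\begin{theorem}
\label{thm:main}
Let $m\ge2$.
If $k_1,\dots,k_m$ are admissible, there is a finite protocol that computes an envy-free assignment for any $n$ hungry players, monotone or not.
Otherwise there is no such protocol, even if all valuations have densities between $1/2$ and $3/2$.
\end{theorem}

We begin with the positive half.
A \emph{script} is a finite list of queries followed by an assignment, where every numerical argument and every cut point is specified as a rational linear combination of $1$ and earlier answers.
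There are countably many scripts.
Our protocol runs them one after another, abandoning any script that calls for something impossible.
It tests each resulting assignment with Evaluate queries and stops at the first envy-free one.
So it suffices to show that on every instance \emph{some} script succeeds.

The script will start near a slightly perturbed equal division and then make the required ties exact.\footnote{Perturbing an equal division to obtain strict preferences is an idea of Barbanel~\cite{Barbanel96}, and adjusting a nearly exact division underlies the protocol of Robertson and Webb~\cite{RW97}.}
We use a theorem of Stromquist and Woodall~\cite{SW85}: given finitely many finite nonatomic nonnegative measures on an interval and $\alpha\in[0,1]$, some piece contains exactly the fraction $\alpha$ of each measure.

\begin{lemma}
\label{lem:script}
Let $v_1,\dots,v_n$ be arbitrary valuations, let $\varphi_1,\dots,\varphi_m$ be positive step functions with sum $1$, and put $w_i(j)=\int\varphi_j\,dv_i$.
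Suppose that some indices $j\in[m-1]$ are declared \emph{tied}, each with a player $a_j$ such that $v_{a_j}\ne0$ and $w_{a_j}(j)=w_{a_j}(j+1)$.
Suppose also that there are $0\le p<q\le m$ such that neither $p$ nor $q$ is tied, while all $j$ with $p<j<q$ are tied with the same player.
Then for every $\delta>0$, some script produces a partition with $|v_i(X_j)-w_i(j)|<\delta$ for all $i,j$, and with $v_{a_j}(X_j)=v_{a_j}(X_{j+1})$ for all tied $j$.
\end{lemma}

\begin{proof}
Let $v_i=v_i^+-v_i^-$ be the Jordan decomposition, and let $V=\sum_i(v_i^++v_i^-)$.
Apply the Stromquist--Woodall theorem repeatedly on each interval where all $\varphi_j$ are constant.
This gives a partition into pieces $Y_1,\dots,Y_m$ with $v_i^\pm(Y_j)=\int\varphi_j\,dv_i^\pm$ for all $i,j$.

The script starts from a rational approximation of this partition and makes the following corrections in order.
Each correction moves cake only between $X_j$ and $X_{p+1}$.
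\begin{enumerate}
\item[(i)] For $j=2,\dots,p$ with $j-1$ tied, make $a_{j-1}$'s value for $X_j$ equal to her value for $X_{j-1}$.
\item[(ii)] For $j=m-1,\dots,q+1$ with $j$ tied, in decreasing order, make $a_j$'s value for $X_j$ equal to her value for $X_{j+1}$.
\item[(iii)] For $j=p+2,\dots,q$, make $a_{p+1}$'s value for $X_j$ equal to $1/(q-p)$ times her value for $X_{p+1}\cup\dots\cup X_q$.
\end{enumerate}
No correction undoes an earlier one, and after (iii) the piece $X_{p+1}$ has the right value automatically.
Hence all ties hold at the end.
Moreover, if all values are currently within $\eta$ of the numbers $w_i(j)$, the next correction needs to change a value by at most $2\eta$.

It remains to set aside cake for the corrections, which we number $1,\dots,r$.
Suppose that correction $e$ concerns piece $j$ and player $a$, and let $\nu$ be a nonzero one of $v_a^+,v_a^-$.
Since $\varphi_j$ and $\varphi_{p+1}$ are positive, the support of $\nu$ has infinitely many points in the interior of each of $Y_j$ and $Y_{p+1}$.
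Pick one point in each, keeping all $2r$ points distinct.
Every neighborhood of such a point contains an interval whose $v_a$-value is positive if $\nu=v_a^+$, and negative if $\nu=v_a^-$.
We can therefore choose closed intervals $J_e$ and $J'_e$ with rational endpoints in the interiors of $Y_j$ and $Y_{p+1}$, such that $v_a(J_e)$ and $v_a(J'_e)$ are nonzero and have the same sign, all $2r$ intervals are disjoint, and $\rho_e=V(J_e\cup J'_e)$ is as small as we please.
Let $\theta_e=\min\{|v_a(J_e)|,|v_a(J'_e)|\}$.
By making these choices in the order $e=r,\dots,1$ and then choosing $\rho_0>0$, we can arrange that
\[
\rho_0+\dots+\rho_r<\delta
\qquad\text{and}\qquad
2(\rho_0+\dots+\rho_{e-1})<\theta_e\quad\text{for all }e\in[r].
\]

Round the cut points of $Y_1,\dots,Y_m$ to rationals, changing each value by less than $\rho_0$ and leaving the chosen intervals in their pieces.
Inductively, all errors before correction $e$ are less than $\rho_0+\dots+\rho_{e-1}$, so the change needed is less than $\theta_e$ in absolute value.
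Depending on its sign, it is achieved by moving an initial segment of $J_e$ to $X_{p+1}$ or an initial segment of $J'_e$ to $X_j$.
Evaluate queries determine the amount, one Cut query finds the segment, and no value changes by more than $\rho_e$.
These queries form the required script.
\end{proof}

\begin{proof}[Proof of the positive half of Theorem~\ref{thm:main}]
Rescaling a valuation affects neither envy nor the hypotheses of Lemma~\ref{lem:script}, so we may assume in the analysis that $v_i([0,1])=1$ for all $i$.
Choose a step function $h$ such that the numbers $t_i=\int h\,dv_i$ coincide only for identical valuations.
A generic linear combination of finitely many indicator functions will do, since distinct valuations differ on some interval.
Number the players so that $t_1\le\dots\le t_n$.
The classes of identical players form a blocking, so there is a seating with a free run.
Renumber the groups from left to right, let group $j$ end with player $s_j$, and let groups $p+1,\dots,q$ form a minimal free run.

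For $j\in[m-1]$, put $\tau_j=(t_{s_j}+t_{s_j+1})/2$.
Declare $j$ tied if players $s_j$ and $s_j+1$ lie in the same block, and let $a_j$ be the first player of that block.
Define $\psi_1=0$ and $\psi_{j+1}=\psi_j+h-\tau_j$, and let $\bar\psi$ be the average of $\psi_1,\dots,\psi_m$.
For small $\varepsilon>0$, the functions $\varphi_j=1/m+\varepsilon(\psi_j-\bar\psi)$ are positive, and
\[
w_i(j+1)-w_i(j)=\varepsilon(t_i-\tau_j).
\]
Thus the hypotheses of Lemma~\ref{lem:script} hold.

Consider a player $i$ in group $g$.
We have $t_i\ge\tau_j$ for $j<g$ and $t_i\le\tau_j$ for $j\ge g$, with equality exactly when $j$ is tied and $i$ is in the block of $a_j$.
So for each $l\ne g$, either $w_i(l)<w_i(g)$, or every boundary between groups $g$ and $l$ is tied with a player identical to $i$.
For small enough $\delta$, the script of Lemma~\ref{lem:script} gives $v_i(X_l)<v_i(X_g)$ in the first case and $v_i(X_l)=v_i(X_g)$ in the second.
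The assignment is therefore envy-free.
\end{proof}

For the negative half, we describe an adversary that will serve us several times.\footnote{That a new cut can be exact for one player and generic for the others is the idea behind known impossibility results for exact, equitable, and equal-length division~\cite{RW98,PW17,KRS26}.
Our task is to identify the patterns of ties that it rules out.}
Let $D$ be a function on $[0,1]$ with $D(0)=D(1)=0$ and $|D(x)-D(y)|\le|x-y|/2$, and let $d$ be the signed measure with $d([0,x])=D(x)$.
Write $\lambda$ for length.
For $t\in[0,1]$, let
\[
u_t=\lambda+td
\qquad\text{and}\qquad
U_t(x)=u_t([0,x])=x+tD(x).
\]
Each $u_t$ has density between $1/2$ and $3/2$.
The adversary gives every player a rational \emph{parameter} $t$ and the valuation $u_t$, but decides on $D$ only gradually.
It keeps a finite set of \emph{marks}, initially $\{0,1\}$, at which $D$ is fixed, and it ensures that the linear interpolation between the marks has all slopes in $(-1/2,1/2)$.

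Its basic operation is: given a rational $t\in[0,1]$ and $\beta\in[0,1]$, provide a mark $y$ with $U_t(y)=\beta$.
If there is no such mark yet, it creates one by choosing a number $z$ and setting $y=\beta-tz$ and $D(y)=z$.
All $z$ near the value suggested by the current interpolation preserve the slope condition.
The adversary takes such a $z$ outside the rational span of $1$, $\beta$, the earlier marks, and their $D$-values; this span is countable.
We call $t$ the \emph{owner} of $y$.
Since $U_s(y)=\beta+(s-t)z$, we have:
\begin{quote}
$(*)$\quad If $s$ is rational and is not the owner of $y$, then $U_s(y)$ is not a rational linear combination of $1$ and the values of $U_s$ at earlier marks.
\end{quote}

To answer an Evaluate query, the adversary marks both endpoints, using $t=0$.
To answer a Cut query for a player with parameter $t$, it marks $x$ and then provides a mark $y$ with $U_t(y)=U_t(x)+\alpha$, unless $\alpha<0$ or this target exceeds $1$, in which case there is no solution.
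A finite protocol must stop against this adversary.
Otherwise $D$ would extend from the countably many marks to a $\frac12$-Lipschitz function on $[0,1]$, giving an instance on which the protocol runs forever.
When the protocol stops, the adversary marks all cut points of the output and completes $D$ linearly.

Call a family $(S_t)$ of subsets of $[m]$, indexed by distinct parameters, a \emph{tangle} if the sets cover $[m]$, each has at least two elements, and each intersects a set with a different index.

\begin{lemma}
\label{lem:tangle}
Suppose that all pieces output against the adversary have positive length.
Then there is no tangle $(S_t)$ such that $u_t(X_j)-u_t(X_l)$ is rational whenever $j,l\in S_t$.
\end{lemma}

\begin{proof}
Suppose that there is one.
Call a group \emph{shared} if it lies in at least two of the sets.
Partition $[m]$ into \emph{classes}: each shared group forms a class by itself, and for each $t$ the unshared groups of $S_t$, if any, form one class.
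Every $S_t$ is a union of classes.
It contains a shared group and at least one other group, so it contains at least two classes.
For a class $Q$, let $X_Q$ be the union of its pieces.

Among the cut points that separate two different classes, let $y$ be the one marked last, and let $Q$ and $Q'$ be the classes on its two sides.
There are two distinct indices $t$ for which $S_t$ contains $Q$ or $Q'$.
This is clear if either class is a shared group; otherwise the two classes are the unshared parts of different sets.
Take such a $t$ that is not the owner of $y$, say with $Q\subseteq S_t$, and let $R\subseteq S_t$ be a class other than $Q$.
By assumption, the number
\[
\frac{u_t(X_Q)}{|Q|}-\frac{u_t(X_R)}{|R|}
\]
is rational.
Expand it as a rational linear combination of the values of $U_t$ at $0$, $1$, and the cut points that separate classes.
The coefficient of $U_t(y)$ is $\pm(1/|Q|+1/|R|)$ if $R=Q'$, and $\pm1/|Q|$ otherwise.
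It is nonzero, and all the other points were marked before $y$.
This contradicts $(*)$.
\end{proof}

We also need to know that the players may be assumed to sit in order.

\begin{lemma}
\label{lem:sort}
In an envy-free assignment, take some of the groups, and suppose that each of their members $i$ values the pieces of these groups according to $u_{t_i}$.
Order these groups by increasing $d(X_j)$, and refill them consecutively with the same players in order of increasing $t_i$.
Then the assignment remains envy-free.
\end{lemma}

\begin{proof}
The total utility of these players is $\sum_jk_j\lambda(X_j)+\sum_it_i\,d(X_{g(i)})$, where $g(i)$ is the group of $i$.
By the rearrangement inequality, refilling does not decrease it.
No player can gain, since each had a best piece.
Hence no player loses.
\end{proof}

\begin{proof}[Proof of the negative half of Theorem~\ref{thm:main}]
Take a blocking for which no seating has a free run.
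Give the players of each block a common parameter, increasing from block to block, and run a supposed finite protocol against the adversary.
Every piece in the output is somebody's favorite, so it has positive length.
By Lemma~\ref{lem:sort}, we may assume that the groups form a seating.

For each split block with parameter $t$, let $S_t$ be the set of groups that it meets.
Envy-freeness forces $u_t$ to take the same value on the pieces of all these groups.
A group lying in no $S_t$ would be a free run by itself, and a set $S_t$ disjoint from all the others would also be a free run.
So $(S_t)$ is a tangle, contradicting Lemma~\ref{lem:tangle}.
\end{proof}

Admissibility is a finite condition on the sizes, and it can often be read off directly.
By a \emph{subset sum} we mean the total size of some set of groups.

\begin{corollary}
\label{cor:sizes}
Let $k_1\le\dots\le k_m$.
\begin{enumerate}
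\item[(a)] If a finite protocol exists, then every integer in $[k_{m-1},\,n-k_m]$ is a subset sum.
For $m\le5$, the converse holds.
\item[(b)] A finite protocol exists if $k_j\le1+k_1+\dots+k_{j-1}$ for all $j\le m-2$.
In particular, it exists if at most two groups have more than one member.
\item[(c)] For $m=3$, a finite protocol exists if and only if $k_1=1$, or $k_1=2$ and $k_3=k_2+1$.
\item[(d)] There is no finite protocol for three or more groups of a common size $k\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let the blocks end at $n$ and at those positions that are not subset sums.
Group boundaries are subset sums, so a free run must be the whole row, and all group boundaries lie inside one block.
If the first and last groups have sizes $k$ and $k'$, every integer in $[k,n-k']$ is therefore a subset sum.
Subset sums are symmetric under $s\mapsto n-s$, so we may assume that $k\le k'$.
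Then $k\le k_{m-1}$ and $k'\le k_m$, and the claim follows.

Conversely, let $m\le5$ and consider any blocking.
If some block ends at a subset sum $b<n$, choose a seating with a group boundary at $b$.
One side of $b$ has at most two groups, and they form a free run.
Otherwise no block ends in $[k_{m-1},n-k_m]$.
Seat group $m-1$ first and group $m$ last.
All group boundaries then lie inside one block, so the whole row is a free run.

(b) By induction, every integer from $0$ to $k_1+\dots+k_{m-2}$ is a sum of some of $k_1,\dots,k_{m-2}$.
Given a blocking, let $b$ be the first end of a block with $b\ge k_{m-1}$.
If $b>n-k_m$, seat the groups as in the last case of (a).
Otherwise, seat group $m-1$ first, followed by some of the groups $1,\dots,m-2$ with total size $b-k_{m-1}$.
Together these form a free run.

Part (c) follows from (a), since the only possible subset sum strictly between $k_2$ and $k_1+k_2$ is $k_3$.
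Part (d) follows from (a), since $k+1$ is not a subset sum.
\end{proof}

The restriction $m\le5$ in (a) cannot be relaxed.
For the sizes $(2,2,2,2,5,5)$, every integer from $5$ to $13$ is a subset sum.
But consider six blocks of three players.
As all sizes are congruent to $2$ modulo $3$, a minimal free run would contain at least three groups.
It would then have two boundaries at distance at least $2$ inside a block of three, which is impossible.

We now return to contiguous assignments.
The impossibility theorem of~\cite{SS23} uses queries that only reveal which piece a player prefers and where she is indifferent.
These can be simulated by Evaluate, Cut, and the mirror image of Cut, which searches to the left of $x$.
We show that the theorem survives these stronger queries.
We also supply a proof for three or more groups of arbitrary sizes; this case is listed as impossible in~\cite{SS23} on the strength of Stromquist's theorem for singletons.

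\begin{theorem}
\label{thm:contiguous}
No finite protocol computes a contiguous envy-free assignment in either of the following cases:
\begin{enumerate}
\item[(a)] $m\ge3$, even for monotone players;
\item[(b)] $m=2$ and $\min\{k_1,k_2\}\ge2$, even if the mirror image of Cut is also allowed.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If all groups are singletons, this is Stromquist's theorem~\cite{Stromquist08}.
Otherwise choose $j$ with $k_j\ge2$, and any $j'\ne j$.
Before the first query, our adversary marks $1/m,\dots,(m-1)/m$ with owner $0$.
Any $D$-values in $(-\frac1{4m},\frac1{4m})$ respect the slope condition.
It can therefore choose generic values for which the increments $c_l=D(\frac lm)-D(\frac{l-1}m)$ satisfy $c_{j'}<c_j<c_l$ for all $l\notin\{j,j'\}$.
It gives $k_{j'}+1$ players the parameter $0$, and the others a small rational parameter $\varepsilon>0$.

In an envy-free assignment every piece is somebody's favorite, so any two lengths differ by at most $\varepsilon/2$.
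If the assignment is contiguous, its $l$th cut is thus within $m\varepsilon/2$ of $l/m$.
For small enough $\varepsilon$, it follows that the pieces have positive length and that $d(X_{j'})<d(X_j)<d(X_l)$ for all other $l$.
After applying Lemma~\ref{lem:sort}, the players with parameter $0$ meet the groups in $S_0=\{j',j\}$, and the others meet those in $S_\varepsilon=[m]\setminus\{j'\}$.
This tangle contradicts Lemma~\ref{lem:tangle}.

(b) We adapt the construction in~\cite{SS23}.
Let $F_i(x)=v_i([0,x])$, with $F_i(1)=1$.
A different adversary maintains an interval $(a,b)$ and a number $\eta$, initially $(0,1)$ and $1/2$.
All $F_i$ are fixed outside $(a,b)$, with $F_i(a)=\frac12-\eta$ and $F_i(b)=\frac12+\eta$.
Inside, the adversary promises only that they stay in the band $[\frac12-\eta,\frac12+\eta]$.

When player $i$ is queried, it chooses $[a',b']\subset(a,b)$, at most half as long and avoiding the points named in the query.
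It extends each function linearly on $[a,a']$ and $[b',b]$, with values $\frac12-\frac\eta2$ at $a'$ and $\frac12+\frac\eta2$ at $b'$.
It then modifies $F_i$ alone, inserting a piecewise linear zigzag through the whole band just before $a'$ and just after $b'$, closer than any point named in the query.
A search for a level in the band now succeeds before it enters $(a',b')$, and no other level is attained there.
So the answer is determined, and the adversary continues with $(a',b')$ and $\eta/2$.

Each round adds $O(\eta)$ to the total variation, so an infinite run would converge to a valid instance.
Hence the protocol stops, with a cut at some $y$.
The adversary plays one more round as though $y$ had been queried, and completes the functions linearly.
At every point outside the current interval, and in particular at $y$, at least $n-1$ players strictly prefer the same piece.
Neither group is large enough to hold them.
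\end{proof}

Here is how the results of this section fit with earlier work.

\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Pieces} & \textbf{Players} & $m$ & \textbf{Sizes} & \textbf{Finite protocol?}\\
\hline\hline
Contiguous & Monotone & $2$ & Any & Yes \cite{SS21}\\ \hline
Contiguous & Hungry & $2$ & Some $k_j=1$ & Yes \cite{SS23}\\ \hline
Contiguous & Hungry & $2$ & $k_1,k_2\ge2$ & No \cite{SS23}, [Theorem~\ref{thm:contiguous}]\\ \hline
Contiguous & Monotone & $\ge3$ & Any & No \cite{Stromquist08}, [Theorem~\ref{thm:contiguous}]\\ \hline
Arbitrary & Monotone & Any & All $k_j=1$ & Yes \cite{BT95,AM16,Aziz26}\\ \hline
Arbitrary & Hungry & Any & Admissible & Yes [Theorem~\ref{thm:main}]\\ \hline
Arbitrary & Monotone & Any & Not admissible & No [Theorem~\ref{thm:main}]\\ \hline
\end{tabular}
\end{center}

\section{Bounded Protocols.}

The protocol of Theorem~\ref{thm:main} comes with no bound on its number of queries.
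For non-monotone players this is unavoidable: Farhadi and Hajiaghayi~\cite{FH26} ruled out bounded protocols even for three individuals.
For monotone players, the results on individuals suggest that a cleverer protocol might be bounded.
This hope fails as soon as there are three groups and two of them are large.

The idea is to hide a cherry on the cake.
A bounded protocol cannot locate it, so it ends up whole in one piece.\footnote{Hiding a feature in a shrinking interval is a familiar device; see, for example, \cite{Stromquist08,BN22,SS23}.}
The cherry then dictates who receives that piece, which takes away the freedom to choose a good seating.

\begin{theorem}
\label{thm:bounded}
Let $m\ge3$, let $k_1\le\dots\le k_m$, and put $\sigma=k_1+\dots+k_{m-2}$.
If $k_{m-1}\ge2\sigma+2$, then no bounded protocol computes an envy-free assignment, even for monotone players.
\end{theorem}

\begin{proof}
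Suppose that a protocol always stops within $T$ queries, and fix a rational $\varepsilon$ with $0<\varepsilon\le9^{-2T}/24$.
Each player has a valuation $u_t+\gamma\mu$, where $\mu$ is the uniform probability measure on a short interval, the \emph{cherry}.
There are four kinds of players:
\[
\begin{array}{c|cccc}
\text{kind} & A & B & L & H\\ \hline
\text{number} & \sigma+1 & n-3\sigma-3 & \sigma+1 & \sigma+1\\
t & 0 & \varepsilon/2 & 0 & \varepsilon\\
\gamma & 2\varepsilon & \varepsilon & 0 & 0
\end{array}
\]

\underline{Hiding the cherry}.
The adversary of Lemma~\ref{lem:tangle} additionally keeps two consecutive marks $a<b$, initially $0$ and $1$, and promises that the cherry lies between them.
Each query requires at most two points at which a function $x\mapsto(u_t+\gamma\mu)([0,x])$ takes a given value $\beta$; a point named in the query corresponds to $t=\gamma=0$.
If $\beta\le(U_t(a)+U_t(b))/2$, the adversary provides a mark $y$ with $U_t(y)=\beta$, and replaces $a$ by $y$ if $y>a$.
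Otherwise it provides a mark $y$ with $U_t(y)=\beta-\gamma$, and replaces $b$ by $y$ if $y<b$.

As long as $\gamma\le u_t([a,b])/6$, the interval $[a,b]$ keeps at least a third of its $u_t$-value, and hence at least a ninth of its length.
Our choice of $\varepsilon$ guarantees this for $2T$ operations.
When the protocol stops, the adversary marks the cut points of the output and places the cherry in a part of $(a,b)$ free of marks.
This is consistent with all answers, and the cherry lies in a single piece $X_g$.
As before, all pieces have positive length.

\underline{Who gets the cherry}.
If player $i$ belongs to group $g$ and player $i'$ to a group $j\ne g$, adding their two envy-freeness inequalities gives
\[
\gamma_i-\gamma_{i'}+(t_i-t_{i'})\bigl(d(X_g)-d(X_j)\bigr)\ge0.
\]
The product has absolute value at most $\varepsilon/2$, so $\gamma_i\ge\gamma_{i'}$.
Thus group $g$ consists of $k_g$ players with the largest values of $\gamma$.
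Apply Lemma~\ref{lem:sort} to the other groups, so that they are seated in order of $t$.

For each parameter $t$, let $S_t$ consist of the groups other than $g$ that contain a player with parameter $t$.
Add $g$ to $S_t$ if some kind with parameter $t$ has members both inside and outside group $g$.
Then $u_t$ takes the same value on all pieces of $S_t$ other than $X_g$.
If $g\in S_t$, its value on $X_g$ is smaller by the rational number $\gamma$ of that kind.
By Lemma~\ref{lem:tangle}, it suffices to show that the sets $S_t$ with at least two elements form a tangle.
Call groups $m-1$ and $m$ \emph{large} and the others \emph{small}.

\underline{The cherry goes to a large group}.
Let $Y$ be the other large group.
Since $\sigma+1<k_g<n-2\sigma-2$, group $g$ contains all of $A$ and some but not all of $B$.
The remaining row consists of $L$, the rest of $B$, and $H$.
Group $Y$ occupies all but $\sigma$ of its seats, so it contains all remaining $B$-players and at least one player from each of $L$ and $H$.
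Hence $S_{\varepsilon/2}=\{g,Y\}$, both $S_0$ and $S_\varepsilon$ contain $Y$, and every small group lies in $S_0$ or $S_\varepsilon$.
As there is a small group, we have a tangle.

\underline{The cherry goes to a small group}.
Now group $g$ contains some but not all of $A$.
The remaining row consists of $2\sigma+2-k_g$ players with parameter $0$, followed by $B$ and $H$.
Let $Y$ and $Y'$ be the left and right large groups.
The other small groups have fewer than $\sigma$ seats in total, while each large group has at least $2\sigma+2$.
So $Y$ starts among the players with parameter $0$ and ends beyond them, and $Y'$ ends in $H$ and starts before it.
In particular, both meet $B$.
Hence $S_0\supseteq\{g,Y\}$, $S_{\varepsilon/2}\supseteq\{Y,Y'\}$, and $S_\varepsilon\ni Y'$.
These sets cover all groups, and again we have a tangle.
\end{proof}

Together with Corollary~\ref{cor:sizes}, this shows that the sizes $(1,a,b)$ with $a,b\ge4$ admit a finite protocol but no bounded one.
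It also shows that for any $m\ge3$, a bounded protocol is impossible whenever two groups have at least $2^{m+1}$ members each.
Indeed, if there is a finite protocol at all, Corollary~\ref{cor:sizes}(a) yields $\sigma+1$ distinct subset sums, so $2\sigma+2\le2^{m+1}\le k_{m-1}$.

\section{Chore Division.}
\label{sec:chores}

Suppose that the night is cloudy, and the students are instead asked to clean the dome.
Their valuations are now nonpositive, and we assume that $v_i([0,1])<0$ for all $i$.
Envy-free assignments of a chore exist for all group sizes~\cite{SS23}.
The sizes for which they can be computed are the same as for a cake.

\begin{theorem}
\label{thm:chores}
A finite protocol for chore division exists if and only if the sizes are admissible.
The positive half holds for all signed valuations with negative totals.
Under the hypotheses of Theorem~\ref{thm:bounded}, there is no bounded protocol for chore division.
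\end{theorem}

\begin{proof}
For the positive half, normalize so that $v_i([0,1])=-1$, and define $\psi_{j+1}=\psi_j+h+\tau_j$.
Then $w_i(j+1)-w_i(j)=\varepsilon(t_i-\tau_j)$ as before, and the rest of the proof is unchanged.

For the negative half, use the valuations $-u_t$; a query about $-u_t$ amounts to one about $u_t$.
Lemma~\ref{lem:sort} holds with the groups ordered by decreasing $d(X_j)$.
All pieces have positive length, since every player would strictly prefer an empty piece to any nonempty one.
The same tangle then arises.

For the last claim, use $-u_t-(2\varepsilon-\gamma)\mu$.
The cherry has weight at most $2\varepsilon$ for each player, so it can be hidden as before.
It again goes to the players with the largest values of $\gamma$, and the two cases give the same tangles.
\end{proof}

\section{Mixed Cake.}

Finally, we allow arbitrary valuations, so that some players may like the cake as a whole while others dislike it.
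Throughout this section there are two groups, with $k_1\ge k_2$.
Segal-Halevi and Suksompong~\cite{SS23} showed that $n-3$ cuts may be needed when $k_2=1$, and used consensus halving~\cite{SimmonsSu03} to show that $n-1$ cuts always suffice.
It turns out that the difference $k_1-k_2$ governs both the number of cuts and the existence of a finite protocol.

\begin{lemma}
\label{lem:sphere}
Let $c\ge\max\{1,k_1-k_2-1\}$, and let $G_1,\dots,G_n$ be odd continuous real functions on the sphere $S^c$.
Then there is a point at which at most $k_1$ of the functions are positive and at most $k_2$ are negative.
\end{lemma}

\begin{proof}
Let $P(x)$ and $N(x)$ count the positive and negative values at $x$, and suppose that the claim fails.
Its failure at both $x$ and $-x$ places $x$ in one of the open sets
\[
\{P>k_1\},\qquad\{N>k_1\},\qquad\{P>k_2\text{ and }N>k_2\}.
\]
These sets are disjoint because $P+N\le k_1+k_2$, so one of them is the whole sphere.
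The first two are antipodal to each other, so it is the third.
Hence at every point, at most $k_1-k_2-2$ of the functions vanish.
This is absurd if $k_1-k_2\le1$.
Otherwise it contradicts the Borsuk--Ulam theorem, by which any $k_1-k_2-1\le c$ of the functions have a common zero.
\end{proof}

\begin{theorem}
\label{thm:cuts}
For a mixed cake and two groups, there is always an envy-free assignment with at most $\max\{1,k_1-k_2-1\}$ cuts.
This bound is tight for all $k_1\ge k_2\ge1$.
\end{theorem}

\begin{proof}
Let $c$ be the stated number.
Following~\cite{SimmonsSu03}, a point $x\in S^c$ encodes consecutive intervals of lengths $x_0^2,\dots,x_c^2$, with an interval going to $X_1$ or $X_2$ according as its coordinate is positive or negative.
Apply Lemma~\ref{lem:sphere} to $G_i(x)=v_i(X_1)-v_i(X_2)$.
Give every player with a strict preference her preferred piece, and fill the remaining seats with the indifferent players.

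One cut is needed for hungry players.
For the other bound we use the example of~\cite{SS23}, in which player $i$ has density $(-1)^{i+1}$ on $[\frac{i-1}n,\frac in]$ and zero elsewhere.
If $i$ is in group $1$, then her interval has an interior point $z_i$, not a cut point, that lies in $X_1$ when $i$ is odd and in $X_2$ when $i$ is even.
If $i$ and $i+1$ are both in group $1$, there is therefore a cut between $z_i$ and $z_{i+1}$.
There are at least $(n-1)-2k_2=k_1-k_2-1$ such pairs.
\end{proof}

\begin{theorem}
\label{thm:mixed}
For a mixed cake and two groups, a finite protocol that computes an envy-free assignment exists if and only if $k_1-k_2\le2$.
\end{theorem}

\begin{proof}
Let $k_1-k_2\le2$; we must find a successful script for each instance.
Choose finitely many intervals whose values determine every element of the span of the $v_i$, and let $h_1,h_2$ be generic linear combinations of their indicator functions.
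Then the vectors $p_i=(\int h_1\,dv_i,\int h_2\,dv_i)$ are nonzero for nonzero valuations, and two of them are linearly independent whenever the corresponding valuations are.
Let $x\in S^1$ be given by Lemma~\ref{lem:sphere} for $G_i(x)=\langle x,p_i\rangle$.

For small $\varepsilon>0$, put $\varphi_1=\frac12+\varepsilon(x_0h_1+x_1h_2)$ and $\varphi_2=1-\varphi_1$.
Then $w_i(1)-w_i(2)=2\varepsilon G_i(x)$.
The nonzero valuations with $G_i(x)=0$, if there are any, are multiples of a single one.
Apply Lemma~\ref{lem:script} with a tie for that valuation and $(p,q)=(0,2)$, or with no tie and $(p,q)=(0,1)$ if there is none.
For small $\delta$, each $v_i(X_1)-v_i(X_2)$ has the same sign as $G_i(x)$, zero included.
We can thus form the groups as in Theorem~\ref{thm:cuts}.

Now let $k_1-k_2\ge3$, so that $M=2k_2+3$ is at most $n$.
Choose rational parameters $t_1<\dots<t_n$, and let the adversary of Lemma~\ref{lem:tangle} give player $i$ the valuation $(-1)^iu_{t_i}$.
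For the output of a supposed finite protocol, $f(t)=u_t(X_1)-u_t(X_2)$ is an affine function of $t$.
If $f$ vanishes identically, then both pieces have length $1/2$, and the tangle $S_{t_1}=S_{t_2}=\{1,2\}$ contradicts Lemma~\ref{lem:tangle}.

Otherwise, there is $r\in[M]$ such that $f(t_i)$ has one strict sign for $i<r$ and the opposite strict sign for $r<i\le M$.
Since $M$ is odd, the players $r+1,\dots,M,1,\dots,r-1$ then alternate in which piece they strictly prefer.
So $k_2+1$ of them strictly prefer $X_2$, which is more than group $2$ can hold.
\end{proof}

We close with what we have not settled.
Theorem~\ref{thm:bounded} does not fully classify the sizes that admit a bounded protocol.
In particular, we do not know whether monotone players admit one for the sizes $(1,\dots,1,k)$ with arbitrary $k$.
A positive answer would show that bounded protocols can cope with one large group, though not with two.
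It would also be interesting to extend Theorems~\ref{thm:cuts} and~\ref{thm:mixed} to three or more groups.

\end{document}
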